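\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Diameter of connected graphs with fixed degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
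We settle the three conjectures of Addario-Berry and Crudele on the diameter of uniform simple graphs with given degrees. For a connected graph with $n$ vertices, $n_1$ leaves and surplus $s\geq2$, the expected diameter is $O((1+n/\sqrt{s(n_1+s)})\log s)$, which proves the first conjecture. The second, that subcubic sequences have the stochastically largest diameter, is false. However, we prove that it holds to first order when $1\ll s\ll n_1$, and that the largest diameter is then $n\sqrt{3/(2n_1s)}\log s$. Finally, minimum degree $d\geq3$ gives diameter at most $\log_{d-1}n+O(\log\log n)$ with high probability, which proves the third. No assumption is made on the large degrees. We break the cycles of the graph to obtain a biased stick-breaking construction, and we estimate the bias uniformly in the surplus.
\end{abstract}

\section{Introduction}
Blanc-Renaudie \cite{BR} constructs a uniform connected multigraph with given degrees from a biased stick-breaking tree. By controlling the bias, he obtains the scaling limits of these graphs when the surplus is fixed. Here we apply this strategy to simple graphs of arbitrary surplus, in order to determine how large their diameter can be.

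\subsection{Motivations}
Let $\D=(d_1,\dots,d_n)$ be the degree sequence of a connected simple graph, and let $G=G^\D$ be uniform among these graphs. Write $n_i$ for the number of vertices of degree $i$, and $s=1-n+\frac12\sum_v d_v$ for the surplus. We call $\D$ \emph{subcubic} if all degrees are at most $3$.

The diameter is well understood in models with well-behaved degrees. See \cite{BF} for regular graphs, \cite{RW,DKLP} for the Erd\H os--R\'enyi giant component, and \cite{BS,BR} for scaling limits at fixed surplus. Much less is known for arbitrary degrees, since the configuration model may then be very unlikely to be simple or connected.

Addario-Berry and Crudele \cite{AC} proved that $\E[\diam G]=O(\sqrt n)$ when $n_2/n$ is bounded away from $1$, and that minimum degree $3$ gives diameter at most $62\log n$ with high probability. Addario-Berry, Reed and Yap \cite{ARY} then bounded the diameter of giant components without conditioning on connectivity. Three conjectures are stated in \cite[Section 1.1]{AC}:
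\begin{compactitem}
\item[(1)] If $n_2\leq(1-\varepsilon)n$ for a fixed $\varepsilon>0$ and $s\to\infty$, then $\E[\diam G]=O((1+\sqrt{n/s})\log s)$. The weaker bound $o(\sqrt n)$ is also left open there.
\item[(2)] If $\D$ and $\D'$ have the same $n_1$, $n_2$ and $s$, and $\D$ is subcubic, then $\diam G^{\D}$ stochastically dominates $\diam G^{\D'}$.
\item[(3)] For fixed $d\geq3$, a uniform simple graph with any prescribed degrees, all at least $d$, has diameter at most $(1+o(1))\log_{d-1}n$ with high probability.
\end{compactitem}
We prove stronger forms of (1) and (3), and we disprove (2). We also prove an asymptotic form of (2) for $1\ll s\ll n_1$, which gives the optimal constant in that regime.

\subsection{Overview of the proof}
The starting point is the idea of \cite{BR}, which builds on the cycle-breaking algorithm of \cite{MST}. Cutting the cycles of a uniform graph gives a biased tree, and the bias only sees the beginning of the stick-breaking construction. That construction \cite{Trees,ADMM} is a version of the Foata--Fuchs bijection \cite{FF}, and reads the branches of the tree between the repetitions of a random tuple.

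Since the surplus is unbounded, we cut all the edges of the kernel and lay them end to end, as in the composition-biased trees of \cite{AC}. The bias is then a function of a single number, the length $L$ of the first branch. We estimate $L$ by comparing the growth rate of the bias with the rate of repetitions. We then show that the later branches are no longer than the parts of a uniform composition. This gives (1).

The optimal constant comes from a trade-off. If the kernel has $m$ edges, we bound the diameter by about $(2L/m+L/(3s))\log s$. The first term accounts for the two pendant trees at the ends of a path. The second comes from first passage percolation on the kernel, as in \cite{DKLP,AL}. Large degrees can decrease $m$, and can even increase $L/m$. However, a finer study of the bias shows that they decrease $L$ enough to compensate.

Our estimates on the kernel use switchings \cite{McKay}, applied to paths as in \cite{JPRR,AC}. When $L=0$ they also give (3).

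\paragraph{Plan of the paper:} Section \ref{s:prelim} introduces kernels and compositions, and Section \ref{s:constr} gives the construction. The results are stated in Section \ref{s:main}. Sections \ref{s:bias} and \ref{s:kernel} study the bias and the kernel. Section \ref{s:proofs} proves the theorems, and Section \ref{s:counter} gives the counterexamples.

\paragraph{Notations:} We assume $s\geq2$ throughout. Logarithms are natural and $\N=\{0,1,\dots\}$. The positive constants $c,C$ may change from line to line. Asymptotic statements are along an arbitrary sequence of degree sequences, and whp means with probability tending to $1$.

\section{Kernels and compositions}\label{s:prelim}
\subsection{Kernels}
Give $d_v$ labelled half-edges to each vertex $v$. Each simple graph comes from $\prod_v d_v!$ matchings of the half-edges, so we view $G$ as a uniform matching conditioned to be simple and connected.

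The \emph{core} $G_0$ is the largest subgraph of $G$ with minimum degree at least $2$. Its vertices of degree $2$ are called \emph{inner} and the others are the \emph{kernel vertices}. Suppressing the inner vertices gives a multigraph $K$, the \emph{kernel}. We view $K$ as a matching of the core half-edges at the kernel vertices. If $K$ has $b$ vertices and $m$ edges, then $m=b+s-1$ and $3b\leq2m$, so
\[ s\leq m\leq 3s-3. \]
Let $x_e$ be the number of inner vertices on the edge $e$ of $K$, and let $L=\sum_e x_e$. The core is simple exactly when $x_e\geq2$ for every loop, and $x_e+x_f\geq1$ for all distinct parallel edges $e,f$. We then say that $x$ is \emph{admissible}.

Now fix $2m$ half-edges, with at least three at each of their vertices. Let $\Omega_L$ be the set of pairs $(K,x)$ where $K$ is a matching of these half-edges, connected or not, and $x$ is admissible with sum $L$. In particular, a uniform element of $\Omega_0$ is a uniform simple graph with the given degrees. We use the following result.

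\begin{theorem}[{\cite[Theorem 1.10]{AC}}]\label{t:AC}
There is an absolute constant $C$ such that, if $(K,x)$ is uniform in a nonempty $\Omega_L$, then with probability at least $1-C/m$ the multigraph $K$ is connected and $\diam K\leq C\log m$.
\end{theorem}
In \cite{AC} this is stated for a uniform simple graph with given degrees, all at least $2$, and no cycle component. The two statements are equivalent, since each $(K,x)$ corresponds to $2^LL!$ matchings.

\subsection{Compositions}
A set $\mathcal X\subset\N^q$ is \emph{increasing} if it is stable under increasing a coordinate. The admissible vectors form an increasing set, and admissibility only depends on $(\min(x_e,2))_e$.

\begin{lemma}\label{l:ratio}
Let $\mathcal X\subset\N^q$ be increasing, and let $Z(y)$ be the number of its elements with sum $y$. Then $(y+1)Z(y+1)\geq(y+q)Z(y)$. If membership only depends on $(\min(x_e,2))_e$, then also $(y+1-2q)Z(y+1)\leq(y+q)Z(y)$.
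\end{lemma}
\begin{proof}
Give weight $x_e+1$ to each pair $(x,e)$ with $x\in\mathcal X$ of sum $y$. The total weight is $(y+q)Z(y)$. Adding $1$ to $x_e$ maps these pairs injectively to pairs $(x',e)$ with $x'\in\mathcal X$ of sum $y+1$, and the weight is $x'_e$. This gives the first bound. Under the extra assumption, the image contains every pair with $x'_e\geq3$, which gives the second.
\end{proof}

For a set $P$ of edges of $K$, let $|P|_x=\sum_{e\in P}(x_e+1)$ be its length. An edge is \emph{short} if $x_e\leq1$ and \emph{long} otherwise. Let $\Gamma_j$ be a sum of $j$ independent exponential variables of mean $1$.

\begin{lemma}\label{l:lengths}
Fix $K$ and $L$, and let $x$ be a uniform admissible vector with sum $L$. Let $P$ be a set of $j$ edges.
\begin{compactitem}
\item[(a)] If $j\leq m-2$, then $|P|_x$ is stochastically at most $3j+(1+\frac{L}{m-j-1})\Gamma_j$.
\item[(b)] If $L\geq8m$, then all edges of $P$ are short with probability at most $(Cm/L)^j$.
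\end{compactitem}
\end{lemma}
\begin{proof}
Fix the values $(\min(x_e,2))_{e\in P}$, and let $L'$ be $L$ minus their sum. Let $Z'(y)$ count their admissible completions with sum $y$ outside $P$.

(a) Suppose that $j'\geq1$ edges of $P$ are long, as otherwise there is nothing to prove. The value $u$ of $\sum_{e\in P}(x_e-2)^+$ has weight $\binom{u+j'-1}{j'-1}Z'(L'-u)$. By Lemma \ref{l:ratio}, for $y<L$ we have $Z'(y)\leq\varrho Z'(y+1)$ with $\varrho=L/(L+m-j-1)$. Comparing likelihood ratios, our sum is dominated by a sum of $j'$ independent geometric variables of ratio $\varrho$. Each is dominated by an exponential variable of mean $1/(1-\varrho)$.

(b) We may assume $j<m$ and that the fixed values are at most $1$. Let $k=\lfloor L/(4m)\rfloor$. By Lemma \ref{l:ratio}, $Z'(y+1)\leq(1+12m/L)Z'(y)$ for $y\geq L/2$. So, by adding an element of $\{0,\dots,k-1\}$ to each fixed value, we find at least
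\[ k^j(1+12m/L)^{-jk}Z'(L')\geq(ke^{-3})^jZ'(L') \]
admissible vectors with sum $L$. Hence each of the $2^j$ choices of values has probability at most $(e^3/k)^j$.
\end{proof}

We also use a standard coupling, close to the one in \cite[Section 6.2]{BR}. Let $(E_e)$ be independent exponential variables of mean $1$, and let $\kappa>0$. Given their sum, the variables $\lfloor\kappa E_e\rfloor$ form a uniform composition. Also, P\'olya's urn couples the uniform compositions of all integers monotonically. So a uniform composition $(y_e)$ of $y$ can be coupled with $(E_e)$ in such a way that
\begin{equation}\label{e:coupling}
\text{$y_e\leq\lfloor\kappa E_e\rfloor$ for all $e$ if $\textstyle\sum_e\lfloor\kappa E_e\rfloor\geq y$,\quad and $y_e\geq\lfloor\kappa E_e\rfloor$ for all $e$ otherwise.}
\end{equation}

\section{Construction of the graph from a biased tuple}\label{s:constr}
Order and orient the edges of $K$ by a fixed rule. Call the leaves $\star_1,\dots,\star_{n_1}$. Each vertex outside the kernel has a distinguished half-edge, its \emph{entry}. For an inner vertex, this is the half-edge through which the oriented kernel edge arrives. For a vertex outside the core, it is the half-edge pointing to the core. Let $\K$ consist of $K$ and the entries.

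A \emph{slot} is a half-edge which is neither an entry nor in $K$. There are $n'=n-b$ slots, and a vertex $v$ outside the kernel has $a_v=d_v-1$ of them. Let $A=(A_1,\dots,A_{n'})$ be an ordering of the slots. A letter $A_i$ is a \emph{repetition} if its vertex is in the kernel or carries an earlier letter. Otherwise it is \emph{new}. There are $n'-n_1$ new letters, and so $n_1$ repetitions. Let $L(A)$ be the number of letters before the first repetition, with $L(A)=n'$ if $n_1=0$.

\begin{algorithm}\label{a:main}
\emph{Construction from $\K$, a tuple $A$, and an admissible $x$ with sum $L(A)$.}
\begin{compactitem}
\item[-] Cut the first $L(A)$ letters into consecutive blocks of sizes $(x_e)$. Subdivide each edge $e$ by the vertices of its block, in order. Each vertex is entered by its entry and left by its letter.
\item[-] Cut the remaining letters just before each repetition. In the $j$-th block, match each letter to the entry of the vertex of the next letter, and match the last letter to the entry of $\star_j$. The resulting path is the $j$-th \emph{stick}.
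\end{compactitem}
\end{algorithm}
Let $G_J$ be the union of the core and the first $J$ sticks, with $G_J=G$ for $J\geq n_1$. Let $|G_J|$ be its number of edges. From now on $Z(i)$ is the number of admissible vectors for $K$ with sum $i$, and $\Q$ is the uniform law on tuples.

\begin{lemma}\label{l:bij}
Algorithm \ref{a:main} is a bijection onto the simple connected matchings with data $\K$. Hence, given $\K$, the tuple of $G$ has law $\Q$ biased by $Z(L(A))$.
\end{lemma}
\begin{proof}
The first step builds a simple core. Each stick starts at a vertex already built and then visits only new vertices, so the output has data $\K$. Conversely, given the matching, list the slots by which the oriented kernel edges leave the inner vertices. Then, for $j=1,\dots,n_1$, list the slots along the path from $G_{j-1}$ to $\star_j$. Every slot appears once, and this inverts the algorithm.
\end{proof}

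We record three symmetries.
\begin{compactitem}
\item[(S1)] Given the half-edges of $K$, the entries and $A$, the pair $(K,x)$ is uniform in $\Omega_L$ conditioned on $K$ being connected.
\item[(S2)] Given $\K$ and $x$, the law of $A$ is invariant under permutations of its first $L$ letters.
\item[(S3)] Given $\K$, the law of $G$ is invariant under permutations of the leaves.
\end{compactitem}
By Theorem \ref{t:AC}, the conditioning in (S1) has probability $1-O(1/m)$.

\section{Main results}\label{s:main}
Let $\Lambda=n/\sqrt{s(n_1+s)}$. Our sharp results concern the following regime.
\begin{assumption}\label{h:sparse}
$s\to\infty$ and $s/n_1\to0$.
\end{assumption}
In this regime we put $\ell=n/\sqrt{6n_1s}$ and $L_*=3s\ell$. Note that $\ell\to\infty$ and $s\ll L_*\ll n$.

\subsection{The effect of the bias}
\begin{proposition}\label{p:bias}
\begin{compactitem}
\item[(a)] For every $\D$, $\E[(L+m)^3\mid\K]^{1/3}\leq Cs(1+\Lambda)$.
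\item[(b)] Under Assumption \ref{h:sparse}, whp $m/s\geq1+2(L/L_*)^2-o(1)$.
\end{compactitem}
\end{proposition}

\subsection{A bound for every degree sequence}
\begin{theorem}\label{t:all}
There is an absolute constant $C$ such that for every $\D$ with $s\geq2$,
\[ \E[\diam G^\D]\leq C\left(1+\frac{n}{\sqrt{s(n_1+s)}}\right)\log s. \]
\end{theorem}
Since $\sum_v(d_v-2)=2s-2$, we have
\begin{equation}\label{e:count}
n\leq 2n_1+n_2+2s-2,\quad\text{with equality if $\D$ is subcubic.}
\end{equation}
So $n_2\leq(1-\varepsilon)n$ implies $\Lambda\leq\sqrt{2n/(\varepsilon s)}$, and Conjecture (1) follows. As $s\leq n^2$, we also get $\E[\diam G]\leq C\sqrt{n/\varepsilon}$ uniformly in $\varepsilon$, a bound predicted in the introduction of \cite{AC}.

\subsection{The optimal constant}
\begin{theorem}\label{t:sharp}
Under Assumption \ref{h:sparse}, whp
\[ \diam G^\D\leq(3+o(1))\,\ell\log s=\Big(\sqrt{3/2}+o(1)\Big)\frac{n\log s}{\sqrt{n_1s}}. \]
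If $\D$ is subcubic, then whp $\diam G^\D=(3+o(1))\,\ell\log s$.
\end{theorem}
Let $\D,\D'$ be as in Conjecture (2). By \eqref{e:count}, $\D'$ has at most as many vertices as $\D$. So under Assumption \ref{h:sparse}, in any coupling, whp $\diam G^{\D'}\leq(1+o(1))\diam G^\D$. Neither the error term nor the assumption can simply be dropped from the conjecture:

\begin{proposition}\label{p:counter}
Conjecture (2) is false. Moreover, there are pairs $\D,\D'$ as in that conjecture, with $s\to\infty$, such that whp $\diam G^{\D'}\geq(2-o(1))\diam G^\D$.
\end{proposition}
\begin{remark}
We do not determine the optimal constant when $n_1=O(s)$.
\end{remark}

\subsection{Graphs with minimum degree $d$}
\begin{theorem}\label{t:min}
Fix $d\geq3$. A uniform simple graph on $n$ vertices with any prescribed degrees, all at least $d$, is whp connected with diameter at most $\log_{d-1}n+C\log\log n$.
\end{theorem}
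This proves Conjecture (3). The error term has the right order, since random $d$-regular graphs have diameter $\log_{d-1}(n\log n)+O(1)$ whp \cite{BF}.

\section{Study of the bias}\label{s:bias}
Unless stated otherwise, we work conditionally on $\K$ in this section.

\subsection{The first branch without bias}
Assume $n_1\geq1$. Let $S(i)=\Q(L\geq i)$, and let $\Q_i=\Q(\cdot\mid L\geq i)$ when $S(i)>0$. Under $\Q_i$ the first $i$ letters belong to a set $V_i$ of $i$ distinct vertices. Let $R_0$ be the number of slots at kernel vertices. The number of slots that would make the next letter a repetition is
\[ R_i=R_0+\sum_{v\in V_i}(d_v-2). \]
Let $r(i)$ be its mean under $\Q_i$. The rate of repetitions is $h_i=\Q_i(L=i)=r(i)/(n'-i)$. We set $h_i=1$ if $S(i)=0$. Let $V$ be the set of vertices which are neither leaves nor in the kernel. Counting the repetitions gives
\begin{equation}\label{e:rep}
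R_0+\sum_{v\in V}(d_v-2)=n_1.
\end{equation}

\begin{lemma}\label{l:first}
Let $i\geq1$ with $S(i)>0$.
\begin{compactitem}
\item[(a)] For $v\in V$, $\pi_v:=\Q_i(v\in V_i)\geq a_vi/(n+a_vi)$. Hence $r(i)\geq2n_1i/(n+2i)$.
\item[(b)] For $W\subset V$, the variance of $\sum_{v\in W\cap V_i}(d_v-2)$ under $\Q_i$ is at most $nr(i)/i$.
\item[(c)] $h_i$ is non-decreasing in $i$, and $r(i)/i$ is non-increasing.
\end{compactitem}
\end{lemma}
\begin{proof}
Write $\sigma_i$ for the elementary symmetric polynomials. The law of $V_i$ is proportional to $\prod_{v\in V_i}a_v$. So $\pi_v/(1-\pi_v)=a_v\sigma_{i-1}/\sigma_i$, evaluated at $(a_w)_{w\neq v}$. Since $i\sigma_i\leq\sigma_1\sigma_{i-1}\leq n\sigma_{i-1}$, we get the first bound of (a). The second follows from \eqref{e:rep}.

Newton's inequality $\sigma_{i-2}\sigma_i\leq\sigma_{i-1}^2$, evaluated at $(a_w)_{w\neq u,v}$, shows that $\{u\in V_i\}$ and $\{v\in V_i\}$ are negatively correlated. By (a), $(d_v-2)(1-\pi_v)\leq n/i$. This gives (b).

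Next, $S(i)=\sigma_i(a)/\binom{n'}{i}$, where $a$ is indexed by the $n'$ vertices outside the kernel. So $S$ is log-concave by Newton's inequalities, and $h_i$ is non-decreasing. Finally,
\[ (1-1/i)\,r(i)\leq\E_{\Q_i}[R_{i-1}]\leq r(i-1). \]
The first inequality holds because the first $i$ letters are exchangeable. The second holds because passing from $\Q_{i-1}$ to $\Q_i$ reweights the first $i-1$ letters by a decreasing function of $R_{i-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:bias} (a)}
Let $N(i)=\binom{i+m-1}{m-1}$. A vector whose coordinates are all at least $2$ is admissible, so
\begin{equation}\label{e:Z}
N(i-2m)\leq Z(i)\leq N(i)\quad(i\geq2m),\qquad N(i+1)/N(i)\leq e^{m/i}\quad(i\geq1).
\end{equation}

\begin{lemma}\label{l:tail}
Let $T>2m$ be an integer, let $\mu'=m/(T-2m)$, and suppose $h_T\geq\mu>\mu'$. Then for $y\geq0$,
\[ \P(L\geq T+y\mid\K)\leq\frac{\mu}{\mu-\mu'}\exp\big(2m\mu'-(\mu-\mu')y\big). \]
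\end{lemma}
\begin{proof}
Since $Z$ is non-decreasing, $\E_\Q[Z(L)]\geq Z(T)S(T)$. By \eqref{e:Z}, $Z(T+u)\leq Z(T)e^{\mu'(u+2m)}$. So the probability is at most
\[ e^{2m\mu'}\,\E_{\Q_T}\big[e^{\mu'(L-T)}\1_{L-T\geq y}\big]. \]
By Lemma \ref{l:first} (c), $L-T$ is dominated under $\Q_T$ by an exponential variable of rate $\mu$.
\end{proof}

If $n_1<s$, then $L\leq n\leq\sqrt2\,s\Lambda$ and we are done. Otherwise take $T=\lceil4m+3n\sqrt{m/n_1}\rceil\leq Cs(1+\Lambda)$. By Lemma \ref{l:first} (a), $h_T\geq\min(1,2n_1T/(3n^2))\geq4m/T$, while $\mu'\leq2m/T\leq1/2$. Lemma \ref{l:tail} gives
\begin{equation}\label{e:Ltail}
\P(L\geq(2+u)T\mid\K)\leq2e^{-m-u}\qquad(u\geq0),
\end{equation}
which proves (a). \qed

\subsection{Proof of Proposition \ref{p:bias} (b)}\label{s:biasb}
Fix $\delta\in(0,1)$. Since $m\geq s$, the inequality holds up to an error $2\delta^2$ when $L<\delta L_*$. By \eqref{e:Ltail}, we may thus restrict to the event $\delta L_*\leq L\leq CL_*$. Implicit constants may depend on $\delta$. On this event, with $M=\sqrt{n_1s}$,
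\[ n_1L/n\asymp mn/L\asymp M,\qquad s\ll M\ll n_1. \]
Let $R=R_L$, which is the number of half-edges at core vertices that are not in the core. Let $\tau=(n_1/s)^{1/4}$, and let $R'$ be the sum of $d_v-2$ over the core vertices with $d_v\leq\tau$. We prove that whp on our event,
\begin{equation}\label{e:three}
R\leq(1+o(1))\frac{mn}{L},\qquad R'\geq(2-o(1))\frac{n_1L}{n},\qquad \frac{3b}{2m}\geq\frac{R'}{R}-o(1).
\end{equation}
Together these give $b\geq\frac43n_1L^2/n^2-o(s)=2s(L/L_*)^2-o(s)$, which is the claim since $m=b+s-1$.

\paragraph{Step 1: the mean $r(L)$.}
Fix $\eta\in(0,1/2)$. Let $T$ be the least integer with $T\geq\delta L_*/2$ and $Th_T\geq(1+\eta)m$. Since $T\gg m$, Lemma \ref{l:tail} with $\mu=(1+\eta)m/T$ gives
\[ \P(L\geq(1+\eta)T\mid\K)\leq e^{-\eta^2m+o(m)}. \]
If $\delta L_*\leq L<(1+\eta)T$, then $i=\min(L,T-1)$ lies in $[\delta L_*/2,T)$. So $ir(i)\leq nih_i\leq(1+\eta)mn$. By Lemma \ref{l:first} (c), $Lr(L)\leq(L/i)^2ir(i)\leq(1+2\eta)^3mn$. As $\eta$ is arbitrary, whp $r(L)\leq(1+o(1))mn/L$. With Lemma \ref{l:first} (a), this also gives $r(L)\asymp M$.

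\paragraph{Step 2: concentration.}
Condition on such a value $L=i$. The law of $V_i$ is its law under $\Q_i$, reweighted by $R_i/r(i)$. The variances in Lemma \ref{l:first} (b) are $O(M^2/s)=o(M^2)$. So the reweighting changes the law by $o(1)$ in total variation, and $R$ and $R'$ are whp within $o(M)$ of their means under $\Q_i$. In particular $R=(1+o(1))r(L)$, which gives the first bound of \eqref{e:three}.

Note that $\tau\to\infty$ and $\tau i/n\to0$. By Lemma \ref{l:first} (a), $\pi_v\geq\tau i/(2n)$ when $d_v>\tau$. Hence
\[ R_0+\sum_{v\in V,\,d_v>\tau}(d_v-2)\leq r(i)+\frac{2n\,r(i)}{\tau i}=o(n_1). \]
By \eqref{e:rep}, the vertices of $V$ with $3\leq d_v\leq\tau$ thus satisfy $\sum(d_v-2)=(1-o(1))n_1$. Each has $\pi_v\geq(2-o(1))i/n$. This gives the second bound.

\paragraph{Step 3: the number of kernel vertices.}
We now condition only on the vertex set $U$ of the core, and not on $\K$. This fixes $R'$, as well as $R=\sum_{v\in U}(d_v-2)-2s+2$ and $L+m=|U|+s-1$. We may assume $|U|\geq\delta L_*$ and $R\geq cM$. Put $\varrho=(R'-2\tau s)/R=R'/R-o(1)$.

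Let $\HH$ be the family of sets of $2(L+m)$ half-edges at $U$, with at least two at each vertex of $U$. The half-edges of the core form a random element $H$ of $\HH$. Given $H$, the number of ways to attach the vertices outside $U$ depends only on $U$. The number of matchings of $H$ with no cycle component is
\[ (2m-1)!!\,2^LL!\,N(L)=2^{L+m}(L+m-1)!\cdot m4^{-m}\binom{2m}{m}. \]
The factor $m4^{-m}\binom{2m}{m}$ is of order $\sqrt s$ for every $H$. By \eqref{e:Z} and $L\gg m$, a proportion $e^{-o(s)}$ of these matchings are simple. By Theorem \ref{t:AC}, most of the simple ones are connected. So the law of $H$ has density at most $e^{o(s)}$ with respect to the uniform law on $\HH$.

Let $\HH_b$ consist of the sets with $b$ kernel vertices. We map $\HH_b$ to $\HH_{b+1}$ by the following move. Remove a half-edge at a vertex that has at least four, and add one at a vertex $v$ that has exactly two and satisfies $d_v\leq\tau$. There are at least $(2m-3b)\varrho R$ moves from each set. To undo a move, we remove a half-edge at a vertex that has exactly three, and add one at a kernel vertex. There are at most $3(b+1)(1-\varrho)R$ ways to do so.

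Put $\beta_b=3b/(2(b+s-1))$. Whenever $\beta_{b+1}\leq\varrho-\eta$, we get for large $s$
\[ |\HH_b|\leq\Big(1+\frac1s\Big)\frac{\beta_{b+1}}{\varrho}\,\frac{1-\varrho}{1-\beta_b}\,|\HH_{b+1}|\leq(1-\eta/2)|\HH_{b+1}|. \]
Since $0\leq\beta_{b+1}-\beta_b\leq2/s$, the sets with $\beta_b\leq\varrho-2\eta$ form a proportion at most $(1-\eta/2)^{\lfloor\eta s/2\rfloor}$ of $\HH$. This beats the density $e^{o(s)}$, and proves the third bound of \eqref{e:three}. \qed

\subsection{The other branches}
The next lemma treats the kernel edges and the first sticks as the parts of a single composition.

\begin{lemma}\label{l:stick}
For $0\leq J<i\leq n_1$, define $\xi_{i,J}$ by
\[ \dist(\star_i,G_J)=1+|G_J|\big(e^{\xi_{i,J}/(m+J)}-1\big). \]
Then $\P(\xi_{i,J}\geq u\mid\K)\leq e^{-u}$ for all $u\geq0$.
\end{lemma}
\begin{proof}
By (S3) we may take $i=J+1$. Let $q=m+J$, and let $z_j$ be the number of new letters in the $j$-th stick. Condition on the ordered list of new letters, the ordered list of repetitions, and $(z_j)_{j>J+1}$. This fixes $T=Y+z_{J+1}$, where $Y=\sum_ex_e+z_1+\dots+z_J$.

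The remaining constraints are that $x$ is admissible, and that each repetition outside the kernel comes after the new letter of its vertex. So $(x,z_1,\dots,z_J)$ is uniform among the elements with sum at most $T$ of an increasing subset of $\N^q$. By Lemma \ref{l:ratio}, the conditional probability of $\{Y=y\}$ divided by $\binom{y+q-1}{q-1}$ is non-decreasing for $y\leq T$. Hence $\{Y\leq y\}$ has conditional probability at most
\[ \binom{y+q}{q}\Big/\binom{T+q}{q}\leq\Big(\frac{y+q}{T+q}\Big)^q. \]
Finally $|G_J|=Y+q$ and $\dist(\star_{J+1},G_J)=T-Y+1$, so $e^{-\xi_{J+1,J}}=((Y+q)/(T+q))^q$.
\end{proof}

We now sum over dyadic scales, as is done for trees in \cite{Aldous,Trees,AD}.

\begin{lemma}\label{l:chain}
We have $\E[\max_{v\in G_s}\dist(v,G_0)]\leq C(1+\Lambda)\log s$. Moreover, for $s\leq J<n_1$,
\[ \E\Big[\max_{v\in G}\dist(v,G_J)\Big]\leq C\frac{n\log J}{\sqrt{n_1J}}. \]
\end{lemma}
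\begin{proof}
Let $q=m+J\geq2$. The maximum $\xi$ of at most $q$ of the variables $\xi_{i,J}$ is stochastically at most $\log q+\Gamma_1$. So $\|e^{\xi/q}-1\|_{3/2}\leq C(\log q)/q$. By H\"older's inequality,
\begin{equation}\label{e:step}
\E\Big[\max_{v\in G_{J+q}}\dist(v,G_J)\Big]\leq1+C\,\big\||G_J|\big\|_3\,\frac{\log q}{q}.
\end{equation}
The first claim follows from the case $J=0$ and Proposition \ref{p:bias} (a).

Now let $s\leq J<n_1$. Then $|G_J|-|G_0|$ is the number of letters that one must read after the first repetition to see $J$ more repetitions. Given the first $L+1$ letters, the other slots are in uniform order. We generate this order from independent uniform times in $[0,1]$.

Pair up as many slots as possible at each vertex not yet visited, and view the unread slots of the core as singletons. This gives at least $(n_1-1)/2\geq n_1/4$ disjoint sets, each of which contains a repetition once it has been entirely read. Let $t\geq4$ and $u=t\sqrt{J/n_1}$. If $u\leq1$, Chernoff's bound shows that, except with probability $2e^{-ct}$, at least $J$ of these sets and at most $2nu$ letters are read by time $u$. So $\P(|G_J|-|G_0|>2nu)\leq2e^{-ct}$, and this is trivial if $u>1$.

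With Proposition \ref{p:bias} (a), we get $\||G_J|\|_3\leq Cn\sqrt{J/n_1}$. So \eqref{e:step} is at most $Cn(\log J)/\sqrt{n_1J}$. It remains to sum this bound over $J,2J,4J,\dots$
\end{proof}

\section{Study of the kernel}\label{s:kernel}
In this section $(K,x)$ is uniform in $\Omega_L$, $m\to\infty$, and $\lambda=\lceil\log m\rceil$. Degrees and balls $B(a,\rho)$ refer to $K$. The \emph{volume} of a set of vertices is the sum of its degrees. A vertex $v$ is \emph{light} if $B(v,1)$ has volume at most $m/\lambda^{10}$. It is a \emph{hub} if its degree is at least $\sqrt m/\lambda^{15}$. Note that a vertex which is not light is within distance $1$ of a hub.

\subsection{Switchings}
An \emph{exploration} is a procedure with at most $m/4$ steps. At step $t$ it chooses an unpaired half-edge and a set $U_t$ of half-edges, as functions of the pairs revealed so far. It then reveals the partner of the chosen half-edge. The step is \emph{bad} if this partner lies in $U_t$.

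\begin{lemma}\label{l:switch}
Assume that $|U_t|\leq u$ always, and fix $j\leq\lambda$ steps. With probability at most $(4u/m)^j$, the following three things happen: these steps are all bad, the edges they reveal have light ends, and those of these edges with $x_e=0$ form a forest.
\end{lemma}
\begin{proof}
Take $(K,x)$ in this event. List the $j$ edges as $e_i=\{u_i,v_i\}$, starting with the unsubdivided ones. As these form a forest, we can ensure that when $x_{e_i}=0$, the vertex $v_i$ is not an end of any $e_l$ with $l<i$.

Choose successively distinct edges $f_i=\{w_i,z_i\}$ which the exploration does not reveal, and whose ends are at distance at least $2$ from the ends of all the $e_l$. When $x_{f_i}=0$, require also that one end $z_i$ is not an end of any $f_l$ with $l<i$. The unsubdivided edges form a simple graph, so this last requirement excludes at most $2j^2$ edges. Thus each $f_i$ has at least $3m/4-2jm/\lambda^{10}-3j^2\geq m/2$ choices.

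Replace $e_i$ and $f_i$ by an edge $\{v_i,w_i\}$ with $x_{e_i}$ inner vertices and an edge $\{u_i,z_i\}$ with $x_{f_i}$ inner vertices. No new edge is a loop or is parallel to an old edge. By the choice of $v_i$ and $z_i$, no two unsubdivided new edges are parallel. We thus get at least $(m/2)^j$ distinct elements of $\Omega_L$.

Conversely, from such an element we can replay the original exploration if we are told the partner at each of the $j$ steps. This leaves at most $u^j$ choices, and determines the $e_i$ and the $f_i$. There are then at most $2^j$ ways to restore $x$. Double counting concludes the proof.
\end{proof}

Let $\rho_0=\lceil4\log_2\lambda\rceil$. From a vertex $a$, run a breadth-first search for at most $\rho_0+1$ generations. Stop, and declare a \emph{success}, as soon as the discovered vertices carry at least $\lambda^4$ unpaired half-edges. In that case let $F_a$ be the first $\lambda^4$ of them. Let $T_a$ be the search tree. Each generation has fewer than $\lambda^4$ steps, so there are at most $\lambda^5$ steps in total.

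\begin{lemma}\label{l:start}
Whp the search succeeds from every vertex.
\end{lemma}
\begin{proof}
Let $U_t$ be the set of half-edges at discovered vertices, so that $|U_t|\leq3\lambda^5$. Two unsubdivided edges always form a forest. By Lemma \ref{l:switch}, the probability that some search has two bad steps with light ends is at most $m\lambda^{10}(12\lambda^5/m)^2=o(1)$. Assume that this does not happen.

If a vertex of $B(a,\rho_0)$ is not light, the search succeeds at the latest when it finds a hub. Otherwise, the number of unpaired half-edges starts from at least $3$. It at least doubles at each of the first $\rho_0$ generations, except for a single loss of at most $4$. So it reaches $2^{\rho_0}\geq\lambda^4$.
\end{proof}

\subsection{Kernels without inner vertices}
Here $L=0$, so $K$ is simple. A ball is \emph{wide} if it contains $\sqrt m\lambda^3$ vertex-disjoint edges. It is \emph{large} if it contains a hub and has volume more than $m/\lambda^{10}$.

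\begin{lemma}\label{l:grow}
Fix an integer $\Delta\geq3$, and assume that the vertices of degree less than $\Delta$ have total volume at most $m/\lambda^{10}$. Let $\rho_2=C\log\lambda$ and $\rho_1=\frac12\log_{\Delta-1}m+\rho_2$, with $C$ large enough. Whp, $B(a,\rho_1)$ is wide or large for every vertex $a$, and $B(a,\rho_2)$ is wide or large for every hub $a$.
\end{lemma}
\begin{proof}
We grow a population of unpaired half-edges. For the first claim, we continue the search from $a$ with initial population $F_a$. For the second, we start with $\lceil\sqrt m/\lambda^{15}\rceil$ half-edges of the hub $a$.

In each generation, reveal in turn the partners of the members that are still unpaired. Let $U_t$ be the set of half-edges at vertices that are already discovered or have degree less than $\Delta$. A step which is not bad finds a new vertex, and we put exactly $\Delta-1$ of its other half-edges in the next population. Stop when the discovered volume exceeds $m/\lambda^{10}$, or after $t_*=\lceil\sqrt m\lambda^4\rceil$ such steps. Thus $|U_t|\leq2m/\lambda^{10}$.

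Any $\lambda^2$ edges of a simple graph contain a forest with $\lambda$ edges. By Lemma \ref{l:switch}, a given window of $\lambda^4$ consecutive steps contains $\lambda^2$ bad steps with light ends with probability at most $(8/\lambda^6)^\lambda$. So whp this happens for no window and no $a$.

On this event, as long as all discovered vertices are light, a generation of size $p\geq\lambda^4$ has at most $2p/\lambda^2$ bad steps. Each bad step wastes at most two half-edges, so the next population has size at least $(\Delta-1)(1-4/\lambda^2)p$. A complete generation takes at least $p/2$ steps. Hence, within distance $\rho_1-1$ of $a$ (respectively $\rho_2-1$), one of the following occurs.
\begin{compactitem}
\item[-] We discover a vertex which is not light. Then the ball is large.
\item[-] The discovered volume exceeds $m/\lambda^{10}$. At most $2t_*$ vertices are discovered, so one is a hub and the ball is large.
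\item[-] We make $t_*$ steps. The steps after the first generation which are not bad give a forest with at least $t_*/2$ edges and maximum degree at most $\Delta$. It contains $t_*/(2\Delta)$ vertex-disjoint edges, so the ball is wide.\qedhere
\end{compactitem}
\end{proof}

\begin{lemma}\label{l:meet}
Say that two balls $B(a,\rho)$ and $B(a',\rho')$ with $\rho,\rho'\leq\lambda$ are \emph{far} if $\dist(a,a')>\rho+\rho'+3$.
\begin{compactitem}
\item[(a)] Whp no wide ball is far from a ball which is wide or large.
\item[(b)] Two given balls are large and far with probability $O(\lambda^{24}/m)$.
\end{compactitem}
\end{lemma}
\begin{proof}
Let $\partial(a,r)$ be the set of edges whose nearest end is at distance $r$ from $a$. Fix $a,a',r,r'$. Consider the event that $\dist(a,a')>r+r'+3$, that $\partial(a,r)$ contains $\alpha$ vertex-disjoint edges, and that $|\partial(a',r')|\geq\alpha$.

On this event, choose $j$ of the $\alpha$ disjoint edges, say $\{u_i,w_i\}$ with $\dist(a,u_i)=r$. Assign to them distinct edges $\{v_i,z_i\}$ of $\partial(a',r')$ with $\dist(a',v_i)=r'$. There are at least $(\alpha(\alpha-j)/j)^j$ choices. Replace these edges by $\{u_i,v_i\}$ and $\{w_i,z_i\}$. The new graph is simple, because the two sides were disjoint and non-adjacent, and the $u_i,w_i$ are all distinct.

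The sphere of radius $r$ around $a$ and the sphere of radius $r'$ around $a'$ are unchanged, and at most $2j$ edges now join them. To undo the operation, it suffices to choose $j$ of these edges and an oriented edge for each. This gives at most $4^j(2m)^j$ choices. So the event has probability at most
\[ \Big(\frac{8mj}{\alpha(\alpha-j)}\Big)^j. \]
When $j=1$, the $\alpha$ edges need not be vertex-disjoint.

By the pigeonhole principle, a wide ball $B(a,\rho)$ has a layer $\partial(a,r)$, with $r\leq\rho$, that contains $\lceil\sqrt m\lambda\rceil$ disjoint edges. A large ball has a layer with at least $m/(4\lambda^{11})$ edges. For (a), take $\alpha=\lceil\sqrt m\lambda\rceil$ and $j=\lambda$, and sum the bound $(9/\lambda)^\lambda$ over $a,a',r,r'$. For (b), take $\alpha=\lceil m/(4\lambda^{11})\rceil$ and $j=1$, and sum over $r,r'$.
\end{proof}

\subsection{Kernels with many inner vertices}
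Recall that $s=m-b+1$.

\begin{lemma}\label{l:fpp}
Assume $L/m\to\infty$. Whp, for all vertices $a,a'$ of $K$, some path $P$ from $T_a$ to $T_{a'}$ satisfies
\[ |P|_x\leq(1+o(1))\frac{L}{3s}\log s. \]
\end{lemma}
\begin{proof}
\emph{Reduction to a weighted configuration model.} By Lemma \ref{l:lengths} (b) and Markov's inequality, whp the number of long edges is $m'=(1-o(1))m$. The same lemma shows that, given $K$, half of $F_a$ lies on short edges with probability at most $2^{\lambda^4}(Cm/L)^{\lambda^4/4}$. So by Lemma \ref{l:start}, whp every search succeeds and every $F_a$ contains at least $\lambda^4/2$ long half-edges.

Condition on the short edges and their lengths. Long edges do not affect admissibility. So the $2m'$ long half-edges are matched uniformly, and the values $x_e-2$ on long edges form an independent uniform composition. Fix $\eta>0$. By \eqref{e:coupling}, we can give the long edges independent exponential weights $E_e$ of mean $1$ so that whp
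\begin{equation}\label{e:weights}
x_e+1\leq3+(1+\eta)(L/m)E_e\quad\text{for every long edge $e$.}
\end{equation}

Split the long half-edges of each vertex into \emph{groups}: a single group if there are at most $9$ of them, and groups of sizes between $5$ and $9$ otherwise. At a vertex with $y$ long half-edges, the sizes $g$ of the groups satisfy $\sum g(g-2)\geq3(y-2)$. Let $\nu=\frac1{2m'}\sum g(g-1)$, where the sum is over all groups. Then $\nu\leq8$ and
\begin{equation}\label{e:nu}
\nu-1\geq3(m'-b)/m'\geq(3-o(1))s/m\geq1-o(1).
\end{equation}

\emph{Growth.} Fix $a,a'$ and run the two searches, which reveal at most $2\lambda^5$ edges. If $T_a$ and $T_{a'}$ intersect, there is nothing to prove. Otherwise $F_a$ and $F_{a'}$ are still unpaired. Outside the exceptional event above, each gives a population of $\lceil\lambda^4/2\rceil$ long half-edges. Call a group \emph{touched} if it contains a paired half-edge or meets $F_a\cup F_{a'}$. Only $O(\sqrt s\lambda)$ groups will ever be touched.

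Fix a large integer $k$. A \emph{trial} from a half-edge reveals its partner and the weight of the edge. It then does the same for the other half-edges of the partner's group, and so on up to depth $k$. If a partner falls in a group already touched, we call this a \emph{collision}, and the trial ends without children. Otherwise, its \emph{children} are the unpaired half-edges of the groups reached at depth $k$ by a path of weight at most $k/\nu$.

Given the past, a trial has a collision with probability $o(1)$. It has at most $8^k$ children, and their expected number is at least
\[ \nu^k\,\P(\Gamma_k\leq k/\nu)-o(1)\geq e^{-k/\nu}\frac{k^k}{k!}-o(1)\geq\frac w3,\qquad\text{where } w=\frac{e^{k(1-1/\nu)}}{\sqrt k}. \]
Take $k$ so large that $\gamma=\lfloor w/20\rfloor\geq2$. When both populations have size $p$, run $\lceil p/2\rceil$ trials from unpaired members of each. A collision destroys at most one member or child of another trial. By Azuma's inequality, except with probability $Ce^{-cp}$ where $c=c(k)$, there are at most $p/4$ collisions and each side has at least $pw/8$ children. So each side keeps at least $\gamma p$ unpaired children, and we take $\gamma p$ of them as its next population.

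After at most $1+\log s/(2\log\gamma)$ rounds, both populations have size $p\geq\sqrt s\lambda$. Now pair the members of the first one in turn. At each of the first $\lfloor p/2\rfloor$ steps, with conditional probability at least $cp/m$, we get an edge of weight at most $1$ to the second population. So we find such an edge except with probability $e^{-c\lambda^2}$.

\emph{Conclusion.} The failure probabilities in the growth step are $o(m^{-2})$, so we can sum them over $a,a'$. The resulting paths have $O(\log s)$ edges, all long, and weight at most
\[ \frac k\nu\Big(\frac{\log s}{\log\gamma}+2\Big)+1=\Big(1+O\Big(\frac{\log k}{k}\Big)+o(1)\Big)\frac{\log s}{\nu-1}. \]
Apply \eqref{e:weights} and \eqref{e:nu}, then let $k\to\infty$ and $\eta\to0$.
\end{proof}

\section{Proof of the main theorems}\label{s:proofs}
\subsection{Proof of Theorem \ref{t:all}}
Suppose that $m$ is larger than an absolute constant and that $\diam K\leq C\log m$. Then any two edges of $K$ lie in a connected set of at most $C\log m+2$ edges. Lemma \ref{l:lengths} (a) and a union bound over the pairs give, for $u\geq0$,
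\begin{equation}\label{e:core}
\P\big(\diam G_0>C(1+L/m)(\log m+u)\mid\K,L\big)\leq e^{-u}.
\end{equation}
By (S1) and Theorem \ref{t:AC}, the remaining kernels have probability $O(1/s)$. For those we use $\diam G_0\leq L+m$. Proposition \ref{p:bias} (a) then gives $\E[\diam G_0]\leq C(1+\Lambda)\log s$. Finally,
\[ \diam G\leq\diam G_0+2\max_{v\in G_s}\dist(v,G_0)+2\max_{v\in G}\dist(v,G_s). \]
The last term vanishes if $n_1\leq s$, and otherwise $n/\sqrt{n_1s}\leq\sqrt2\Lambda$. So Lemma \ref{l:chain} concludes the proof. \qed

\subsection{Proof of the upper bound in Theorem \ref{t:sharp}}
The following estimate does not need Assumption \ref{h:sparse}.

\begin{proposition}\label{p:geom}
Let $s\to\infty$, let $\omega\to\infty$, and let $J=\lceil s\log s\rceil$. Whp
\[ \diam G_J\leq(1+o(1))\Big(\frac{2L}{m}+\frac{L}{3s}\Big)\log s+\omega\log s. \]
\end{proposition}
\begin{proof}
Below $i$ ranges over $1\leq i\leq\min(J,n_1)$, and $\xi_i=\xi_{i,0}$. By Lemma \ref{l:stick}, whp $\max_i\xi_i\leq2\log s$, and so
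\begin{equation}\label{e:depth}
\dist(\star_i,G_0)\leq1+(1+o(1))(1+L/m)\xi_i\quad\text{for every }i.
\end{equation}
Together with \eqref{e:core}, this settles the case $L<\sqrt\omega\,s$. We now restrict to $L\geq\sqrt\omega\,s$.

For an edge $e$ of $K$ with initial vertex $a$, let $\chi_e$ be $m/L$ times the maximum of $|P\cup\{e\}|_x$ over the paths $P$ of $T_a$ starting at $a$. Every vertex on $e$ is within distance $(L/m)\chi_e$ of every vertex of $T_a$. There are at most $\lambda^5+1$ such paths, each with $O(\log\lambda)$ edges. So by Lemma \ref{l:lengths} (a), for fixed $\eta\in(0,1)$,
\begin{equation}\label{e:chi}
\E[e^{(1-\eta)\chi_e}\mid\K,A]\leq(\log s)^{C_\eta}.
\end{equation}
In particular, whp $\max_e\chi_e\leq(1+o(1))\log s$.

Let $o_i$ be the core vertex nearest to $\star_i$. If $o_i$ is inner, let $e(i)$ be the kernel edge that contains it. Otherwise let $e(i)$ be the first kernel edge incident to $o_i$. Condition on $\K$, and on $A$ up to the order of its first $L$ letters. This determines $\xi_i$ and $o_i$. If $o_i$ is inner then, by (S2), given also $x$, we have $e(i)=e$ with probability $x_e/L\leq\chi_e/m$. So in both cases the conditional mean of $e^{(1-\eta)\chi_{e(i)}}$ is at most
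\[ \max_e\E\big[(1+\chi_e)e^{(1-\eta)\chi_e}\mid\K,L\big]\leq(\log s)^{C'_\eta}, \]
by \eqref{e:chi} with $\eta/2$. Since $\E[e^{(1-\eta)\xi_i}]\leq1/\eta$, Markov's inequality and a union bound give whp
\[ \max_i\,(\xi_i+\chi_{e(i)})\leq(1+o(1))\log s. \]

Every vertex $v$ of $G_J$ lies in the core or on the path from some $\star_i$ to $o_i$. So by \eqref{e:depth}, there is a kernel vertex $a$ such that $v$ is within distance $(1+o(1))(L/m)\log s$ of every vertex of $T_a$. We conclude by Lemma \ref{l:fpp} and (S1).
\end{proof}

Now work under Assumption \ref{h:sparse}, and take $\omega=\sqrt\ell$. By Lemma \ref{l:chain}, $\max_v\dist(v,G_J)$ has mean $O(\ell\sqrt{\log s})$, so it is negligible. Let $z=L/L_*$. By Proposition \ref{p:bias} (b), whp $m/s\geq1+2z^2-o(1)$. Since $m\leq3s$, this forces $z\leq1+o(1)$. Proposition \ref{p:geom} now gives whp
\[ \frac{\diam G}{\ell\log s}\leq\frac{6z}{1+2z^2}+z+o(1)=3-\frac{(1-z)(2z^2-4z+3)}{1+2z^2}+o(1)\leq3+o(1). \]
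This proves the upper bound. \qed

\subsection{Proof of the lower bound in Theorem \ref{t:sharp}}
Let $\D$ be subcubic, so that $m=3s-3$ and $R_0=0$. Fix a small $\eta>0$.

\paragraph{The size of the core.}
We have $r(1)=2n_1/n'$. So Lemma \ref{l:first} (a) and (c) give $r(i)\sim2n_1i/n$ and $h_i\sim i/(\ell L_*)$, uniformly for $1\leq i\leq2L_*$. Let $i_1=\lfloor(1-\eta)L_*\rfloor$. By Lemma \ref{l:ratio}, for $i<i_1$,
\[ Z(i+1)S(i+1)\geq\Big(1+\frac{m-1}{i+1}\Big)(1-h_i)Z(i)S(i)\geq(1+\eta/\ell)Z(i)S(i). \]
Since $\E_\Q[Z(L)]\geq Z(i_1)S(i_1)$, we get $\P(L=i\mid\K)\leq\ell^{-1}(1+\eta/\ell)^{i-i_1}$. The sum of these bounds over $i\leq(1-2\eta)L_*$ tends to $0$. With Proposition \ref{p:bias} (b), whp $L\sim L_*$. By Step 2 of Section \ref{s:biasb}, whp $R\sim r(L)\sim n/\ell$.

\paragraph{Two long sticks.}
After the first repetition, read three consecutive periods of $\lfloor L_*/\log s\rfloor$ letters. There are $2n_1$ slots at vertices of degree $3$, so whp only $o(R)$ of them are read. As long as this holds, $(1+o(1))R$ slots are available for a repetition, and all but $o(R)$ of them are in the core. Each letter is then a repetition with conditional probability $(1+o(1))/\ell$.

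Each period contains at least $s/\log^2s$ disjoint blocks of $\lceil(1-\eta)\ell\log s\rceil$ letters. A block has no repetition with conditional probability at least $s^{-1+\eta/2}$. So whp the first and third periods both contain a block without repetition, and the second period contains a repetition. The first such blocks of the two periods then lie in two distinct sticks, each of length at least $(1-\eta)\ell\log s$.

Given the new letters and the positions of the repetitions, each repetition is uniform among the slots available at its turn. So whp both sticks start in the core. They start at distinct vertices, since an inner vertex has at most one free slot. By (S2), these form a uniform pair of distinct inner vertices.

\paragraph{The distance between their starting points.}
A uniform cubic matching is simple with probability bounded away from $0$ \cite{Bol}, and is then whp connected. So by (S1), given $L$, the law of $(K,x)$ has bounded density with respect to a uniform matching and an independent uniform composition. It suffices to work with the latter. By \eqref{e:coupling}, we may assume that whp $x_e+1\geq(1-\eta)\ell E_e$ for all $e$. Also, whp $\max_ex_e\leq2\ell\log s$.

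In a cubic multigraph, the expected number of vertices within $E$-distance $t$ of a given vertex is at most
\[ 1+\sum_{j\geq1}3\cdot2^{j-1}\P(\Gamma_j\leq t)\leq3e^t. \]
So whp at most $s^{2-\eta/2}$ pairs of edges have ends within $E$-distance $(1-\eta)\log s$. Two uniform inner vertices lie on such a pair with probability $O(s^{-\eta/2}\log^2s)$. Hence whp they are at distance at least $(1-\eta)^2\ell\log s$.

Adding the three lengths gives $\diam G\geq(3-4\eta)\ell\log s$ whp. \qed

\subsection{Proof of Theorem \ref{t:min}}
The graph is a uniform element of $\Omega_0$, and $n\leq m\leq n^2$. If $m\leq n\lambda^{11}$, take $\Delta=d$. Otherwise take $\Delta=(d-1)^2+1$; the vertices of degree less than $\Delta$ then have volume at most $\Delta n\leq m/\lambda^{10}$. In both cases Lemma \ref{l:grow} applies, and
\[ 2\rho_1\leq\log_{d-1}n+C\log\log n. \]

If there is no hub, all the balls $B(a,\rho_1)$ are wide, and Lemma \ref{l:meet} (a) bounds the diameter by $2\rho_1+3$. Otherwise fix a hub $z$. There are at most $2\sqrt m\lambda^{15}$ hubs. So by both parts of Lemma \ref{l:meet}, whp every hub is within distance $2\rho_2+3$ of $z$.

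Now let $a$ be any vertex. If $B(a,\rho_1)$ is wide, then $\dist(a,z)\leq\rho_1+\rho_2+3$ by Lemma \ref{l:meet} (a). If it is large, it contains a hub, so $\dist(a,z)\leq\rho_1+2\rho_2+3$. Hence the diameter is at most $2\rho_1+4\rho_2+6$. \qed

\section{Counterexamples to stochastic domination}\label{s:counter}
\begin{proof}[Proof of Proposition \ref{p:counter}]
Take $n_1=0$, $n_2=7$ and $s=2$. Let $\D$ have two vertices of degree $3$, and let $\D'$ have one vertex of degree $4$. Then $G^{\D'}$ consists of two cycles sharing a vertex, of lengths $(3,6)$ or $(4,5)$. Its diameter is always $4$. With positive probability, $G^\D$ consists of three paths of lengths $3,3,4$ with common ends. Any two vertices then lie on a cycle of length at most $7$, so the diameter is at most $3$. This disproves Conjecture (2).

For the second claim, let $s\to\infty$, $n_1=\lfloor s/\log s\rfloor$ and $n_2=s^2$. If $\D$ is subcubic, then $m=3s-3$, $L\leq n\sim s^2$, and $G=G_s$. So by Proposition \ref{p:geom} with $\omega=\sqrt s$, whp
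\[ \diam G^\D\leq(1+o(1))s\log s. \]

Let $\D'$ have a single vertex of degree more than $2$, which then has degree $2s+n_1$. The graph consists of $s$ cycles and $n_1$ sticks attached to this vertex. Let $z_j$ be the number of vertices of degree $2$ on the $j$-th stick. By Lemma \ref{l:bij}, the numbers $x_e-2$ and $z_j$ form a uniform composition of $s^2-2s$ into $s+n_1$ parts. By \eqref{e:coupling}, whp the two largest $z_j$ are at least $(1-o(1))s\log s$. Hence whp $\diam G^{\D'}\geq(2-o(1))s\log s$.
\end{proof}

\end{document}
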